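\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\matching}{\textnormal{\textsc{Matching}}\xspace}
\newcommand{\deghist}{\textnormal{\textsc{DegHist}}\xspace}
\newcommand{\kcore}{\textnormal{\textsc{KCore}}\xspace}

\title{Simpler Lower Bounds for Incremental Graphs\\ under Private Continual Release}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider differentially private mechanisms that report a statistic of a growing graph after every edge insertion. Aryanfard, Henzinger, Saulpic and Sricharan proved that such mechanisms need polynomial additive error for the maximum matching size, the degree histogram and the core number of a vertex. We give a short, self-contained proof of their theorem, with the same exponents and privacy parameters. It uses two graph families, each given by a closed formula, and it replaces the cited lower bound for inner product queries by one identity and a single bit flip.

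Changing the parameters of one family also improves the bound for core numbers from $\Omega(\min\{T^{1/8},n^{1/4}\})$ to $\Omega(\min\{T^{1/6},n^{1/3}\})$, for $T$ insertions on $n$ vertices. This meets the known upper bound under approximate differential privacy up to logarithmic factors.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} limits what published statistics reveal about any one record. In the \emph{continual release} model of Dwork et al.~\cite{DNPR10} and Chan et al.~\cite{CSS11}, records arrive over $T$ time steps, an estimate is due after each step, and the guarantee covers the whole sequence of estimates. Here the records are the edges of an $n$-vertex graph, and the stream is \emph{incremental}: no edge is ever deleted.

Fichtenberger, Henzinger and Ost~\cite{FHO21} showed that monotone statistics such as the matching size can be tracked with polylogarithmic additive error if a small multiplicative error is also tolerated. For purely additive error, polynomial lower bounds were first found for streams with deletions~\cite{ELMZ25,RS25}. The main theorem of Aryanfard, Henzinger, Saulpic and Sricharan~\cite{AHSS25} shows that insertions alone force polynomial error.

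Their proof has three layers. It quotes a lower bound for inner product queries~\cite{DN03,De12}. It sets up a framework in which each query is inserted, decoded from two outputs, and then cancelled by further insertions. Finally, it builds a separate gadget for each of three problems. This suggests the following question.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering\textbf{Question}\\[2pt]
\itshape Is there a direct proof of the incremental lower bounds from the definition of differential privacy?}}
\end{center}

We give such a proof in Sections~\ref{sec:ip} and~\ref{sec:graphs}.

\subsection{Our Results}

\begin{table}[t]
\centering
\caption{Additive error under event-level privacy on incremental streams. A pair $(A,B)$ stands for $\min\{A,B\}$. Upper bounds are for $\delta>0$ and omit factors polynomial in $1/\eps$ and $\log(nT/\delta)$.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.2}
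\begin{tabular}{lccc}
\toprule
\textbf{Problem} & \textbf{Lower bound} & \textbf{New lower bound} & \textbf{Upper bound}\\
 & \cite{AHSS25}, Theorem~\ref{thm:main} & Theorem~\ref{thm:tight} & \cite{AHSS25}\\
\midrule
\matching & $(T^{1/4},\,n^{1/4})$ & & $(T^{1/3},\,n^{1/3})$\\
\deghist  & $(T^{1/4},\,n^{1/2})$ & & $(T^{1/3},\,n^{1/2})$\\
\kcore    & $(T^{1/8},\,n^{1/4})$ & $(T^{1/6},\,n^{1/3})$ & $(T^{1/6},\,n^{1/3})$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{A direct proof.}
We prove the theorem of~\cite{AHSS25} in full. As in that paper, a mechanism only has to be accurate with probability $2/3$.

\begin{theorem}[\cite{AHSS25}]\label{thm:main}
For all $0\le\eps\le1$ and $0\le\delta\le1/3$, the additive error $\alpha$ of an event-level $(\eps,\delta)$-DP mechanism on incremental streams with $n$ vertices and $T$ time steps satisfies
\[
\alpha=\begin{cases}
\Omega(\min\{T^{1/4},n^{1/4}\}) & \text{for \matching,}\\
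\Omega(\min\{T^{1/4},n^{1/2}\}) & \text{for \deghist,}\\
\Omega(\min\{T^{1/8},n^{1/4}\}) & \text{for \kcore.}
\end{cases}
\]
\end{theorem}

\paragraph*{Consequences.}
With other parameters, the same construction closes the polynomial gap that~\cite{AHSS25} left for core numbers (see Table~\ref{tab:results}).

\begin{theorem}\label{thm:tight}
In the setting of Theorem~\ref{thm:main}, the error for \kcore is $\Omega(\min\{T^{1/6},n^{1/3}\})$.
\end{theorem}

We prove this in Section~\ref{sec:tight}. Section~\ref{sec:topk} recovers the lower bound of~\cite{AHSS25} for top-$k$ norms in a few lines. Neither section is needed for Theorem~\ref{thm:main}. We do not revisit the upper bounds or the item-level results of~\cite{AHSS25}.

\subsection{Technical Overview}

The stream begins with $d$ optional edges that record a secret $x\in\{0,1\}^d$. All later edges are public. We want the statistic to pass through the inner products of $x$ with queries $q^1,\dots,q^d\in\{0,1\}^d$, up to known offsets. The bit $q^j_i$ goes up and down as $j$ grows, but the number $j+q^j_i$ never decreases. So we let this number determine a degree or a path length in the $j$th graph. The graphs are then nested automatically, and each can be analyzed alone.

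A vertex of degree $j+q^j_i+x_i$ has degree $j+2$ exactly when $q^j_ix_i=1$, which handles the histogram. A path on $2j+q^j_i+x_i$ vertices has matching number $j+q^j_ix_i$, which handles matchings. For core numbers we reuse the histogram graph with its degrees scaled up.

We take the $q^j$ to be parity functions. Their pairwise independence shows that answers with error $\alpha$ determine all but $16\alpha^2$ bits of $x$. Flipping one random bit shows that privacy then forces $\alpha^2=\Omega(d)$.

In the core number construction, each query uses up $d+1$ values of the statistic. For random $x$, however, a typical answer lies within $O(\sqrt d)$ of its mean. Giving each query only $O(\sqrt d)$ values shrinks the graph and yields Theorem~\ref{thm:tight}.

\subsection{Related Work}

\paragraph*{The original proof.}
The closest work is~\cite{AHSS25}, and we know of no other proof of Theorem~\ref{thm:main}. We keep its plan of reducing from inner products, which was used earlier for streams with deletions~\cite{JKRSS23,ELMZ25,RS25}. Our graphs are reduced versions of theirs: the growing paths, the moving histogram coordinate and the clique that supports the core number all come from~\cite{AHSS25}. We dispense with the cancellation phase and its invariants, the second output per query, the decoding functions, the paired blocks of the core gadget, the separate histogram gadget, and the external lower bound.

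\paragraph*{Reconstruction attacks.}
Dinur and Nissim~\cite{DN03} introduced reconstruction from noisy inner products. The first half of our Lemma~\ref{lem:ip} is the Hadamard attack of Dwork and Yekhanin~\cite{DY08}, written with $0/1$ queries. De~\cite{De12} derived the $\Omega(\sqrt d)$ bound for approximate privacy from reconstruction and a lemma on unpredictable sources, and states it for $\delta<1/20$. The second half of our lemma uses the standard comparison of $x$ with a random neighbor. It tests an event that includes the success of the reconstruction, and this is why it tolerates $\delta=1/3$ together with a large failure probability.

\paragraph*{Multiplicative error.}
Recent work studies continual release when a multiplicative error is allowed as well~\cite{ACS26,GTZ26,LWY26}. We consider additive error only.

\section{Preliminaries}

\paragraph*{Notation.}
We write $[d]=\{1,\dots,d\}$ and use $\|\cdot\|$ for the Euclidean norm. Thus $\|x-y\|^2$ is the Hamming distance when $x$ and $y$ are binary. Asymptotic notation hides absolute constants, and $n$ and $T$ are taken larger than an absolute constant.

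\paragraph*{Streams and privacy.}
An incremental stream has $T$ entries, each an edge on a fixed set of $n$ vertices or the empty update $\bot$. The graph $G_t$ consists of the edges among the first $t$ entries. Two streams are (event-level) \emph{neighbors} if they differ in one entry. A mechanism $\calA$ is \emph{$(\eps,\delta)$-DP} if
\[
\Pr[\calA(\sigma)\in S]\le \mathrm{e}^{\eps}\Pr[\calA(\sigma')\in S]+\delta
\]
for all neighbors $\sigma,\sigma'$ and all events $S$. The same definition applies to inputs in $\{0,1\}^d$, where neighbors differ in one bit. Applying a fixed function to the output preserves the inequality. Every mechanism in Theorem~\ref{thm:main} is $(1,1/3)$-DP, so we work with these parameters throughout.

\paragraph*{Accuracy.}
A mechanism for a statistic $g$ has \emph{additive error $\alpha$} if, on every stream, the following holds with probability at least $2/3$: for all $t$, its $t$th output is within $\alpha$ of $g(G_t)$ in every coordinate.

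\paragraph*{Graph problems.}
\matching asks for the size of a maximum matching. \deghist asks, for each $k\in[n-1]$, for the number of vertices of degree $k$. \kcore asks for the \emph{core number} of a designated vertex $v$, the largest minimum degree of a subgraph containing $v$. Adding isolated vertices changes none of these values.

\paragraph*{Parity queries.}
The dimension is always $d=2^m-1$ with $m\ge2$. Identify $[d]$ with the nonzero vectors of $\F_2^m$ by binary expansion, and let $q^j_i\in\{0,1\}$ be the dot product of $i$ and $j$ modulo $2$. Let $Q$ be the real symmetric matrix with rows $q^1,\dots,q^d$, so that $(Qx)_j=\ip{q^j,x}=\sum_iq^j_ix_i$.

\section{Lower Bound for Inner Product Queries}\label{sec:ip}

\begin{lemma}\label{lem:ip}
Let $\calM\colon\{0,1\}^d\to\R^d$ be $(1,1/3)$-DP. Suppose that $\|\calM(x)-Qx\|^2\le\beta^2d$ with probability at least $1/2$ over a uniform $x$ and the coins of $\calM$. Then $d\le320\beta^2+20$.
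\end{lemma}

\begin{proof}
\emph{Recovering most bits.}
Two distinct nonzero vectors of $\F_2^m$ are linearly independent. Hence each column of $Q$ has $(d+1)/2$ ones, and any two columns have $(d+1)/4$ ones in common. For $z\in\R^d$ this gives
\[
\|Qz\|^2=\frac{d+1}{4}\Bigl(\|z\|^2+\bigl(\textstyle\sum_iz_i\bigr)^2\Bigr)\ge\dfrac d4\,\|z\|^2 .
\]
Let $Y(x)$ be the lexicographically first $y\in\{0,1\}^d$ that minimizes $\|\calM(x)-Qy\|$. Then $Y$ is $(1,1/3)$-DP. On the event in the hypothesis, the triangle inequality gives $\|Q(Y(x)-x)\|^2\le4\beta^2d$, and so $\|Y(x)-x\|^2\le r:=16\beta^2$.

\smallskip
\emph{Flipping one bit.}
Choose $i\in[d]$ uniformly and independently, let $x'$ be $x$ with bit $i$ flipped, and put
\[
S_{x,i}=\{y\in\{0,1\}^d:\ \|y-x\|^2\le r\ \text{ and }\ y_i=x_i\}.
\]
Since $i$ is independent of $(x,Y(x))$, we have $\Pr[Y(x)\in S_{x,i}]\ge\frac12(1-r/d)$. If $Y(x')\in S_{x,i}$, then $Y(x')$ differs from $x'$ in at most $r+1$ positions, and $i$ is one of them. The pair $(x',i)$ is uniform too, so $i$ is independent of $(x',Y(x'))$. Therefore $\Pr[Y(x')\in S_{x,i}]\le(r+1)/d$. Applying the privacy inequality for each fixed $(x,i)$ and averaging, we get
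\[
\frac12\Bigl(1-\frac rd\Bigr)\le \mathrm{e}\cdot\frac{r+1}{d}+\frac13 .
\]
This rearranges to $d\le(6\mathrm{e}+3)r+6\mathrm{e}\le20r+20$.
\end{proof}

\section{Incremental Graph Lower Bounds}\label{sec:graphs}

\paragraph*{Nested gadgets.}
A \emph{nested gadget} consists of $n_d$ vertices, distinct \emph{private} edges $e_1,\dots,e_d$, and \emph{public} edge sets $P_1\subseteq\dots\subseteq P_d$ that contain no private edge. Its length is $T_d=d+|P_d|$. For $x\in\{0,1\}^d$, let $G^j_x$ be the graph with edge set $P_j\cup\{e_i:x_i=1\}$. The gadget \emph{answers the queries} for a problem $g$ if, for each $j\in[d]$, there are a coordinate $g_j$ of $g$ and a number $b_j$ such that
\[
g_j(G^j_x)=b_j+\ip{q^j,x}\qquad\text{for all }x\in\{0,1\}^d .
\]

\begin{lemma}\label{lem:reduction}
Let $g$ be one of the three problems, and suppose that a nested gadget with $n_d\le n$ and $T_d\le T$ answers the queries for $g$. Then the additive error $\alpha$ of every $(1,1/3)$-DP mechanism $\calA$ for $g$ satisfies $d\le320\alpha^2+20$.
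\end{lemma}

\begin{proof}
At step $i\le d$, insert $e_i$ if $x_i=1$ and $\bot$ otherwise. Then insert $P_1,\,P_2\setminus P_1,\,\dots,\,P_d\setminus P_{d-1}$ in a fixed order, padding with $\bot$ and isolated vertices. The graph at time $d+|P_j|$ is $G^j_x$. Let $\calM(x)_j$ be the estimate of $g_j$ that $\calA$ gives at this time, minus $b_j$. One bit of $x$ affects one entry of the stream, so $\calM$ is $(1,1/3)$-DP. With probability at least $2/3$, every coordinate of $\calM(x)-Qx$ is at most $\alpha$ in absolute value. Apply Lemma~\ref{lem:ip} with $\beta=\alpha$.
\end{proof}

\begin{lemma}\label{lem:gadgets}
Each problem has a nested gadget that answers the queries, with $n_d=O(d^{\lambda})$ and $T_d=O(d^{\tau})$. Here $(\lambda,\tau)$ is $(2,2)$ for \matching, $(1,2)$ for \deghist and $(2,4)$ for \kcore.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consecutive numbers of the form $2^m-1$ differ by a factor of at most $3$. So some $d=\Omega(\min\{T^{1/\tau},n^{1/\lambda}\})$ of this form has $n_d\le n$ and $T_d\le T$. Lemma~\ref{lem:reduction} gives $\alpha=\Omega(\sqrt d)$.
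\end{proof}

\subsection{The Two Gadgets}\label{sec:gadgets}

It remains to prove Lemma~\ref{lem:gadgets}. Both gadgets are nested because $j+q^j_i$ is nondecreasing in $j$.

\paragraph*{The path gadget.}
For each $i\in[d]$, take vertices $z_{i,0},\dots,z_{i,2d+1}$ and let $e_i=\{z_{i,0},z_{i,1}\}$. The set $P_j$ consists of the $d$ paths $z_{i,1},z_{i,2},\dots,z_{i,\,2j+q^j_i}$. Both $n_d$ and $T_d$ are $O(d^2)$.

\paragraph*{Maximum matching.}
Apart from isolated vertices, $G^j_x$ is a disjoint union of $d$ paths, and the $i$th has $2j+q^j_i+x_i$ vertices. Its maximum matching therefore has size
\[
\sum_{i=1}^d\Bigl\lfloor\frac{2j+q^j_i+x_i}{2}\Bigr\rfloor=jd+\ip{q^j,x}.
\]

\paragraph*{The clique gadget.}
The parameters are positive integers $a_1\le\dots\le a_{d+1}<N$ and $p_1\le\dots\le p_d\le N$. Take vertices $v,u_1,\dots,u_d$ and an ordered set $K$ of $N$ further vertices, and let $e_i=\{v,u_i\}$. In $P_j$,
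\begin{itemize}
\setlength{\itemsep}{0pt}
\item $K$ is a clique,
\item $v$ is joined to the first $p_j$ vertices of $K$, and
\item $u_i$ is joined to the first $a_{j+q^j_i}$ vertices of $K$.
\end{itemize}
Here $n_d=N+d+1$ and $T_d\le n_d^2$.

\paragraph*{Degree histogram.}
Take $a_j=j$ and $p_j=N=d+3$, so that $n_d=O(d)$. In $G^j_x$, every vertex of $K\cup\{v\}$ has degree at least $d+3>j+2$, and $u_i$ has degree $j+q^j_i+x_i$. So exactly $\ip{q^j,x}$ vertices have degree $j+2$.

\paragraph*{Core number.}
For any choice of the parameters, and with $k=p_j+\ip{q^j,x}$, we claim that
\begin{equation}\label{eq:core}
a_j<k\le a_{j+1}\quad\Longrightarrow\quad v\text{ has core number }k\text{ in }G^j_x .
\end{equation}
Delete the vertices $u_i$ with $q^j_i=0$. In what remains, $v$ has degree exactly $k$ and every other vertex has degree at least $a_{j+1}\ge k$. So the core number is at least $k$. The deleted vertices have degree at most $a_j+1\le k$ in $G^j_x$. A subgraph of minimum degree greater than $k$ must avoid them, and hence cannot contain $v$. This proves~\eqref{eq:core}.

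Now take $a_j=j(d+1)$, $p_j=a_j+1$ and $N=a_{d+1}+1$, so that $n_d=O(d^2)$. Since $0\le\ip{q^j,x}\le d$, the condition in~\eqref{eq:core} always holds, and the core number is $p_j+\ip{q^j,x}$. This completes the proof of Lemma~\ref{lem:gadgets}, and with it the proof of Theorem~\ref{thm:main}.\qed

\section{A Nearly Tight Lower Bound for Core Numbers}\label{sec:tight}

We now move the numbers $a_j$ closer together, so that~\eqref{eq:core} covers only the typical answers.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Parameters.}
Let $\mu=(d+1)/4$, which is an integer at most $d/3$, and let $h=\lceil36\sqrt d\,\rceil$. Use the clique gadget with
\[
a_j=\mu+2hj,\qquad p_j=h+2hj,\qquad N=a_{d+1}+1 .
\]
Then $n_d=O(d^{3/2})$ and $T_d=O(d^3)$. So we can choose $d=\Omega(\min\{T^{1/3},n^{2/3}\})$ with $n_d\le n$ and $T_d\le T$. It suffices to show that $\alpha=\Omega(\sqrt d)$.

\smallskip
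\emph{Estimating the inner products.}
Put $Z_j=\ip{q^j,x}-\mu$. Since $p_j+\ip{q^j,x}=a_j+h+Z_j$, the condition in~\eqref{eq:core} holds whenever $|Z_j|<h$. Define $\calM(x)$ as in the proof of Lemma~\ref{lem:reduction}, with $b_j=p_j$, and then move each coordinate to the nearest point of $[\mu-h,\mu+h]$. This $\calM$ is $(1,1/3)$-DP.

Suppose that all outputs of $\calA$ have error at most $\alpha$. If $|Z_j|<h$, then $\ip{q^j,x}$ lies in the interval, so $\calM(x)_j$ is within $\alpha$ of it. Otherwise $\calM(x)_j$ is within $h+|Z_j|\le2Z_j^2/h$ of it. Hence
\[
\frac1d\,\|\calM(x)-Qx\|^2\le\alpha^2+R,\qquad\text{where } R=\frac{4}{dh^2}\sum_{j=1}^dZ_j^4 .
\]

\smallskip
\emph{Bounding the extra error.}
Each $q^j$ has $2\mu$ ones. For uniform $x$, the variable $2Z_j$ is thus a sum of $2\mu$ independent uniform signs, and its fourth moment is at most $3(2\mu)^2$. It follows that $\E R\le3\mu^2/h^2\le d/3888$. By Markov's inequality, $R>d/648$ with probability at most $1/6$. Since $2/3-1/6=1/2$, Lemma~\ref{lem:ip} applies with $\beta^2=\alpha^2+d/648$. It gives $d\le320\alpha^2+d/2+20$, as required.
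\end{proof}

\section{Lower Bound for Top-\texorpdfstring{$k$}{k} Norms}\label{sec:topk}

In this section a stream inserts elements of $[n]$, possibly repeatedly. The statistic is $(F_1,\dots,F_n)$, where $F_k$ is the sum of the $k$ largest frequencies. We use the frequency vectors of~\cite{AHSS25}, and replace their search for a change of slope by a maximum.

\begin{corollary}[\cite{AHSS25}]
Every $(1,1/3)$-DP mechanism for this statistic on incremental streams has additive error $\alpha=\Omega(\min\{T^{1/4},n^{1/2}\})$.
\end{corollary}

\begin{proof}
Choose $d=\Omega(\min\{\sqrt T,n\})$ with $d\le n$ and $d(d+2)\le T$. At step $i\le d$, insert $i$ if $x_i=1$ and $\bot$ otherwise. For $j=1,\dots,d$ in turn, make public insertions that bring the frequency of each $i\in[d]$ to $j+q^j_i+x_i$. At that moment exactly $\ip{q^j,x}$ frequencies equal $j+2$, and the others are at most $j+1$. With $F_0=0$, this means that
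\[
\ip{q^j,x}=\max_{0\le k\le n}\bigl(F_k-(j+1)k\bigr).
\]
Errors of at most $\alpha$ in the $F_k$ change the maximum by at most $\alpha$. So Lemma~\ref{lem:ip} gives $\alpha=\Omega(\sqrt d)$.
\end{proof}

\end{document}
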